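\documentclass[12pt]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\Prob}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\oh}{\mathrm o}
\newcommand{\Oh}{\mathrm O}
\newcommand{\ep}{\varepsilon}
\newcommand{\cC}{\mathcal C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cW}{\mathcal W}
\newcommand{\ind}{\mathbf 1}
\newcommand{\convdistr}{\xrightarrow{\ \mathcal D\ }}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{On the largest convex gap between Poisson points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $V_t$ be the largest volume of a convex set containing no point of a Poisson process with rate $tf$ in a convex domain of $\R^d$, $d\ge2$, where $f$ is H\"older continuous with infimum one. We prove that $tV_t-b_t$ has a Gumbel limit, where $b_t=d\log t+(\gamma_d+\oh(1))(\log t)^{(d-1)/(d+1)}$, and that the extremal set is asymptotically an ellipsoid. For constant $f$ its position has an explicit limit law; in the plane it collapses to the segment joining two independent uniform points. The Gumbel limit also holds for every affine-invariant family of convex shapes, for every family of bounded eccentricity, and for axis-parallel boxes. In the last two cases we locate the largest gap for general~$f$.
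\end{abstract}

\maketitle

\section{Introduction and main results}

By a \emph{body} we mean a nonempty, bounded, open and convex subset of $\R^d$. Fix a body $K$ and a H\"older continuous function $f$ on $K$, normalized by $\inf f=1$, and let $\mathcal N_t$ be a Poisson process on $K$ with rate $tf$. Let $\cC$ be a nonempty family of bodies which is invariant under translations and dilations and contains every body that is a Hausdorff limit of its members. We study the volume of the largest gap,
\[
V_t=\max\{|D|: D\in\cC,\ D\subset K,\ D\cap\mathcal N_t=\varnothing\},
\]
and a body $D_t$ at which the maximum is attained.

For $d=1$ the gaps are intervals. If $f$ is constant, then $tV_t-\log t$ converges to a Gumbel variable $G$, $\Prob(G\le x)=\exp(-\e^{-x})$. Asmussen, Ivanovs and Segers \cite{AIS} showed that this limit persists under a power trend and found the position of the longest gap; see \cite{Hall} for a related covering problem.

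In higher dimensions one must choose a family $\cC$. The basic result is Janson's \cite{Jan}: for a uniform sample and the homothetic copies of one body there is a Gumbel limit, with centering $\log t+(d-1)\log\log t+\mathrm{const}$. It was extended to H\"older densities in \cite{ACF}, with gaps weighted by the density so that the trend is cancelled. For the related coverage threshold, \cite{Pen} gives limit laws in the uniform case and strong laws in general. These limit laws rest on computing the probability of a large gap up to a factor $1+\oh(1)$, which is feasible when a gap is fixed by boundedly many points. Less is known for richer families. The order of magnitude $t^{-1}\log t$ is given in \cite{HKKR} for boxes and in \cite{AS} for arbitrary convex sets in the plane. For arbitrary convex sets we know of no earlier limit law in any dimension $d\ge 2$.

Our first result describes the size, shape and position of the largest gap when no shape is prescribed. Write $U^r$ for the dilate of a body $U$ by the factor $r$ about its centroid, and put
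\[
e(D)=\inf\{r\ge1: E\subset D\subset E^r\text{ for some ellipsoid }E\}.
\]
This quantity is continuous and affine invariant, and it equals $1$ only for ellipsoids.

\begin{theorem}\label{thm:convex}
Let $d\ge2$ and let $\cC$ consist of all bodies. As $t\to\infty$,
\[
tV_t-b_t\convdistr G\qquad\text{and}\qquad e(D_t)\to1\text{ in probability},
\]
for constants satisfying
\[
b_t=d\log t+(\gamma_d+\oh(1))(\log t)^{\frac{d-1}{d+1}},
\]
where $\gamma_d\in(0,\infty)$ depends only on $d$. If $f\equiv1$, then in addition
\[
(tV_t-b_t,\overline{D_t})\convdistr(G,\,z+T\mathbb B)
\]
with the Hausdorff metric in the second component. Here $\mathbb B$ is the closed unit ball of $\R^{d-1}$, and $(z,T)$ is independent of $G$ and uniformly distributed on
$\{(z,T)\in\R^d\times\R^{d\times(d-1)}:z+T\mathbb B\subset K\}$.
\end{theorem}

For $d=2$ the points $z\pm T$ are independent and uniform in $K$. Thus the largest convex gap in a uniform planar sample is a needle-like ellipse whose two tips are asymptotically independent uniform points.

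The Gumbel limit is an instance of a more general statement. Call the ratio of circumradius to inradius the eccentricity of a body. We say that $\cC$ is of
\begin{itemize}
\item \emph{type I} if its members have bounded eccentricity (balls, rotated cubes, all bodies of eccentricity at most $10$);
\item \emph{type II} if it is invariant under positive diagonal matrices, and each member is mapped by such a matrix to a body of uniformly bounded eccentricity (axis-parallel boxes);
\item \emph{type III} if it is invariant under $\mathrm{SL}_d(\R)$ (ellipsoids, simplices, all bodies).
\end{itemize}
For $d=1$ we regard the family of intervals as being of type I.

\begin{theorem}\label{thm:general}
If $\cC$ is of type I, II or III, then $tV_t-b_t\convdistr G$ for suitable constants $b_t$. Up to an error $\Oh((\log t)^{d/(d+1)})$, they equal $\log t$ for types I and II and $d\log t$ for type III.

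For types I and II, let $\pi_t$ be the probability measure on $K$ with density proportional to $t^{-f(y)}$. Then $\operatorname{diam}D_t=\Oh_p(\e^{-\sqrt{\log t}})$, and there is a random point $z_t\in D_t$ such that for every $x\in\R$,
\[
\sup_{S\text{ Borel}}\bigl|\Prob(tV_t-b_t\le x,\ z_t\in S)-\exp(-\e^{-x})\,\pi_t(S)\bigr|\to0.
\]
\end{theorem}

\begin{remark}
Let $K$ be the unit ball and $f(y)=\min(|y|^{-a},2)$ with $a>0$. For types I and II, $(1-|z_t|)\log t$ is then asymptotically exponential with rate $a$ and independent of $G$. The same holds for $K=(0,1)$. Taking $a=1-\alpha$ and replacing $t$ by $\lambda_1t^\alpha$ gives the limit pair of \cite[Thm.\ 1.1]{AIS}. The truncation of $f$ does not matter, since removing it only adds points away from $D_t$. In contrast to \cite{AIS}, our $b_t$ is not in closed form: it is defined in \eqref{eq:b}, and $\gamma_d$ is defined through a limit.
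\end{remark}

\begin{remark}
Both theorems transfer to $n$ independent points with density $f/\int_Kf$. With probability tending to one, such a sample arises from $\mathcal N_t$, $t=(n-n^{2/3})/\int_Kf$, by adding at most $2n^{2/3}$ points, and these miss every maximizing body.
\end{remark}

The proof avoids computing the probability of a large gap. Large gaps occur in clumps, in the sense of Aldous \cite{Ald}, and Section~\ref{sec:hom} shows that the members of a clump nearly coincide. Adding a few points therefore destroys a clump with a known probability. By scaling, raising the rate is the same as raising the volume threshold. This forces the excess over the threshold to be exponential, and Theorem~\ref{thm:general} follows in Section~\ref{sec:inhom}. Dilations of a Poisson cloud on the same scale were used by Sznitman \cite{Szn} to prove a deconcentration bound. Section~\ref{sec:shape} shows that affine surface area governs the second-order term in the probability of a convex gap. Affine perimeter plays a similar role in B\'ar\'any's work \cite{Bar} on planar points in convex position.

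\section{Holes of a homogeneous process}\label{sec:hom}

Positive constants $c,C$ may depend on $d,K,f,\cC$ and change from line to line. Let $\Gamma$ be the group of maps $gx=Mx+z$ with $\det M=1$, where $M$ is the identity, positive diagonal or arbitrary, according to the type of $\cC$. Its Haar measure $\D g$ is invariant on both sides. There is $R\ge2$ such that each $D\in\cC$ with $1\le|D|\le2$ satisfies
\begin{equation}\label{eq:frame}
gB(0,1/R)\subset D\subset gB(0,R)\quad\text{for some }g\in\Gamma;
\end{equation}
for type III this is John's theorem. Put $B=B(0,4R)$ and call the sets $gB$ \emph{windows}. Let $H(\ep)$ be $\ep^{-1}$, $\ep^{-1}\log^{d-1}(1/\ep)$ or $\ep^{-d}$ for the three types. The explicit form of $\D g$, given in the Appendix, yields
\begin{equation}\label{eq:growth}
|\{g:gB\subset B(0,r)\}|\le CH(r^{-d}),\qquad r\ge2.
\end{equation}

We shall often use that a convex subset of a fixed ball with volume $s$ contains a ball of radius $cs$. In particular, a body of volume at most $2$ which meets a fixed ball in volume at least $1/2$ lies in a larger fixed ball. For the ball $B$, denote this larger ball by $B^+$.

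\begin{lemma}\label{lem:close}
If bodies $U,U'$ have volume at least $1/2$ and $\rho=|U\triangle U'|$ is small, then $U^{1-r}\subset U'\subset U^{1+r}$ with $r=C\rho^{1/d}$.
\end{lemma}

\begin{proof}
After a volume-preserving affine map, $U$ has centroid $0$ and contains $B(0,c)$. If $x\in(1-r)U\setminus U'$, then $B(x,cr)\subset U$, and half of this ball misses $U'$. This is impossible when $r^d\ge C\rho$. Hence $U'\supset(1-r)U\supset B(0,c/2)$. The same argument now gives $(1-2r)U'\subset U$.
\end{proof}

Bronshtein's theorem \cite{Bro} states that for $d\ge2$ the convex subsets of the unit ball have a Hausdorff $\rho$-net of size $\exp(C\rho^{-(d-1)/2})$. Passing to inner parallel sets and using John's theorem, we obtain the following form.
\begin{itemize}
\item[(B)] For a body $E$ and $0<\rho\le1$ there is a list of at most $\exp(C\rho^{-(d-1)/2})$ sets such that every body $D\subset E$ contains a listed set $P$ with $|D\setminus P|\le\rho|E|$.
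\end{itemize}
For $d=1$ a list of size $C\rho^{-2}$ suffices.

Let $\eta$ be a Poisson process on $\R^d$ with a large constant rate $v$, and put
\[
\delta=v^{-1/(d+1)},\qquad\theta=\delta^{1/(2d^2)}.
\]
A \emph{hole} is a body $D\in\cC$ with $D\cap\eta=\varnothing$ and $1<|D|\le2$. A hole may be shrunk slightly and then perturbed, so the events below can be described by a countable subfamily of $\cC$. Let $p(v)$ be the probability that $B$ contains a hole. This function is continuous. Considering a single body on the one hand, and using (B) on the other, gives
\begin{equation}\label{eq:p}
\e^{-v}\le p(v)\le\e^{-v+2v\delta}.
\end{equation}
Fix a constant $N\ge1$. Call $g\in\Gamma$ \emph{bad} if $gB(0,v^N)$ contains holes $D,D'$, possibly equal, with $|D\cup D'|>1+4\delta$.

\begin{lemma}\label{lem:bad}
For large $v$, each $g$ is bad with probability at most $\e^{-v-v\delta}$.
\end{lemma}

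\begin{proof}
By invariance, take $g$ to be the identity. By John's theorem, a hole in $B(0,v^N)$ lies in an ellipsoid $z+MB(0,1)$ of bounded volume, with $z$, $M$ and $M^{-1}$ polynomially bounded in $v$. Round the entries to a polynomially fine grid and double the ellipsoid. This shows that polynomially many ellipsoids of bounded volume suffice to contain all such holes.

Apply (B) in each of them. We get a list of $\exp(\oh(v\delta))$ sets such that each hole contains a listed set with loss of volume at most $\delta$. If $g$ is bad, two listed sets have a union of volume at least $1+2\delta$ which misses $\eta$. A union bound finishes the proof.
\end{proof}

Join two holes by an edge if their intersection has volume greater than $1/2$. A \emph{clump} is a connected component of this graph in which all pairs satisfy $|D\cup D'|\le1+4\delta$. Its \emph{hull} $U$ is the convex hull of its members, and its \emph{excess} is
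\[
X=v\bigl(\sup\{|D|:D\text{ a member}\}-1\bigr)>0.
\]
Two applications of Lemma~\ref{lem:close} show that every member $D$ satisfies
\begin{equation}\label{eq:core}
|U\setminus D|\le C\delta^{1/d},\qquad U^{1-\theta}\subset D\subset U.
\end{equation}
Suppose that $g$ is not bad and $g(2B)$ contains a hole. Then the holes in $gB(0,v^N)$ form a single clump. Indeed, they are pairwise close, so they lie in $g(3B)$, and hence all their neighbours lie in $gB(0,v^N)$.

The clumps with $U\subset gB$ are determined by $\eta\cap gB^+$. Their number is at most $C$ by compactness, since members of distinct clumps have symmetric difference of volume at least $1$. By \eqref{eq:frame}, the $\Gamma$-invariant quantity $m(U)=|\{g:U\subset gB\}|$ lies in $[c,C]$ whenever $U$ is a hole or a hull. For $\phi\ge0$, sums over clumps can thus be written as
\begin{equation}\label{eq:local}
\sum\phi(U,X)=\int_\Gamma\ \sum_{U\subset gB}\frac{\phi(U,X)}{m(U)}\,\D g.
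\end{equation}
The law of $\eta$ is $\Gamma$-invariant, and therefore
\begin{equation}\label{eq:mean}
\E\sum\phi(U,X)=\E\sum_{U\subset B}\frac1{m(U)}\int_\Gamma\phi(gU,X)\,\D g.
\end{equation}

\section{Gaps under an inhomogeneous rate}\label{sec:inhom}

Extend $h=f-1$ to a bounded, nonnegative H\"older function on $\R^d$. Let $\frac12\log t\le v\le2d\log t$ and $\ep=v/t$, and magnify space by $\ep^{-1/d}$. Then $\mathcal N_t$ becomes the restriction to $K_\ep=\ep^{-1/d}K$ of $\eta\cup\eta'$. Here $\eta$ is as above, and $\eta'$ is an independent Poisson process with rate $vh(\ep^{1/d}x)$. Put
\[
w(U)=\ind\{U\subset K_\ep\}\exp\Bigl(-v\int_Uh(\ep^{1/d}x)\,\D x\Bigr),\qquad I(U)=\int_\Gamma w(gU)\,\D g.
\]
Note that $w$ decreases under inclusion and that $I$ is $\Gamma$-invariant. Let $Q_U$ be the law of $\ep^{1/d}gU$ when $g$ has density $w(gU)/I(U)$.

\begin{lemma}\label{lem:integral}
The following hold as $t\to\infty$, uniformly over bodies $U$ in a fixed ball with $|U|=1+\Oh(\theta)$.
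\begin{itemize}
\item[(a)] $v^{-C}H(\ep)\le I(U)\le CH(\ep)$.
\item[(b)] $I(U^r)=(1+\oh(1))I(U)$ for $r=1+\Oh(\theta)$.
\item[(c)] For types I and II, suppose that $v=(1+\Oh(\theta))\log t$. Under $Q_U$, the law of the centroid is within $\oh(1)$ of $\pi_t$ in total variation, and the diameter is at most $C\e^{-\sqrt{\log t}}$ with probability $1-\oh(1)$.
\item[(d)] For type III, if $f\equiv1$ and $e(U)\to1$, then $Q_U$ converges weakly to the law of $z+T\mathbb B$ in Theorem~\ref{thm:convex}.
\end{itemize}
\end{lemma}

The proof is a deterministic calculation and is deferred to the Appendix.

Call a clump of $\eta$ \emph{retained} if its hull lies in $K_\ep$ and misses $\eta'$. Given $\eta$, this has probability $w(U)$. The mean number $\mu=\E\sum w(U)$ of retained clumps satisfies
\begin{equation}\label{eq:mu}
v^{-C_0}H(\ep)p(v)\le\mu\le CH(\ep)p(v)
\end{equation}
for a constant $C_0$ not depending on $N$. This follows from \eqref{eq:mean} and Lemma~\ref{lem:integral}(a), once we know that $B$ contains a hull with probability at least $cp(v)$. By \eqref{eq:frame} and compactness, every hole in $B$ lies in one of finitely many sets $g_iB(0,2R)$. Hence $B(0,2R)$ contains a hole with probability at least $cp(v)$. Unless the identity is bad, this hole belongs to a clump with hull in $B$, and Lemma~\ref{lem:bad} and \eqref{eq:p} give the claim.

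We now choose $v=v(t)$, and then $b_t$, by
\begin{equation}\label{eq:b}
H(v/t)\,p(v)=v^{C_0+1},\qquad b_t=v+\log\mu.
\end{equation}
By \eqref{eq:p} and continuity, a solution exists in the permitted range, and $v=\log H(\ep)+\Oh(v\delta)$. Since $v\le\mu\le Cv^{C_0+1}$, the constants $b_t$ have the asymptotics stated in Theorem~\ref{thm:general}.

Let $\Gamma_\ep=\{g:gB\subset B(0,C_1\ep^{-1/d})\}$ with $C_1$ large. Every hole or hull considered below lies in $B(0,C\ep^{-1/d})$, and so all windows containing it have $g\in\Gamma_\ep$. By \eqref{eq:growth}, \eqref{eq:p} and Lemma~\ref{lem:bad},
\begin{equation}\label{eq:negl}
|\Gamma_\ep|\,p(v)\le Cv^{C_0+1},\qquad\E|\{g\in\Gamma_\ep:g\text{ bad}\}|\le\e^{-v\delta/2}.
\end{equation}
The next lemma is the source of the Gumbel law.

\begin{lemma}\label{lem:exp}
Uniformly in $0\le x\le\log^2v$,
\[
\E\sum_{X>x}w(U)=(1+\oh(1))\,\e^{-x}\mu.
\]
\end{lemma}

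\begin{proof}
Let $\zeta$ be an independent Poisson process with rate $x$, and let $s^d=1+x/v$. Then $\eta^*=s(\eta\cup\zeta)$ has the same law as $\eta$. Say that a clump of $\eta$ \emph{survives} if one of its members misses $\zeta$. Match a clump of $\eta$ with a clump of $\eta^*$ if the first has a member $D$ such that $sD$ belongs to the second. Two members of a clump overlap in volume at least $1-4\delta$, so no clump has two partners. In a matched pair the first clump survives, and the second has excess $X^*>x$ because $|sD|>s^d$.

Conversely, let a clump of $\eta$ survive through its member $D$. Then $sD$ is a hole of $\eta^*$. The clump is thus matched unless, for every window $gB$ containing its hull, $sgs^{-1}$ is bad for $\eta^*$. Likewise, a clump of $\eta^*$ with $X^*>x$ has a member $D^*$ for which $s^{-1}D^*$ is a hole of $\eta$. It is matched unless the corresponding elements $s^{-1}gs$ are bad for $\eta$. By \eqref{eq:local} and the estimate behind \eqref{eq:negl}, unmatched clumps contribute $\Oh(\e^{-v\delta/2})$ to the expectations below, which is negligible.

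For a matched pair, \eqref{eq:core} gives $|U^*\triangle sU|\le C\delta^{1/d}$, and hence $(sU)^{1-\theta}\subset U^*\subset(sU)^{1+\theta}$. So $\E\sum_{X^*>x}w(U^*)$ lies, up to a negligible error, between the two quantities
\[
\E\sum_{\text{surviving}}w\bigl((sU)^{r}\bigr),\qquad r=1\pm\theta.
\]
By \eqref{eq:core}, given $\eta$ a clump survives with probability between $\e^{-x|U|}$ and $\e^{-x|U^{1-\theta}|}$. Both are $(1+\oh(1))\e^{-x}$. Finally, a substitution in the translation part of $g$ and Lemma~\ref{lem:integral}(b) give
\[
\int_\Gamma w\bigl((s\,gU)^r\bigr)\,\D g=s^{-d}I(U^{sr})=(1+\oh(1))I(U).
\]
By \eqref{eq:mean}, $\E\sum w((sU)^r)=(1+\oh(1))\mu$.
\end{proof}

Long thin windows cross each other, so the retained clumps do not have a finite range of dependence. We use a coupling argument of Chen--Stein type, cf.\ \cite{BHJ}.

\begin{proposition}\label{prop:poisson}
Uniformly over measurable $\phi$ with $0\le\phi\le C$,
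\[
\E\exp\Bigl(-\sum_{\rm retained}\phi(U,X)\Bigr)=\exp\Bigl(-\E\sum w(U)\bigl(1-\e^{-\phi(U,X)}\bigr)\Bigr)+\oh(1).
\]
\end{proposition}

\begin{proof}
Write $p=p(v)$ and take $N=2C_0+5$. Let $S_g(\phi)$ be the inner sum in \eqref{eq:local}, restricted to retained clumps. It is bounded and depends only on $(\eta,\eta')$ in $gB^+$. It vanishes unless $g\in\Gamma_\ep$ and $gB$ contains a hole. Put $W=\int S_g(\phi)\,\D g$ and $L(s)=\E\e^{-sW}$ for $0\le s\le1$. Then
\[
-L'(s)=\int_{\Gamma_\ep}\E\bigl[S_g(\phi)\e^{-sW}\bigr]\,\D g.
\]

Call $g'$ \emph{near} $g$ if $O=gB^+\cap g'B^+$ has volume greater than $v^{1-N}$. Then $O$ contains the $g'$-image of a ball of radius $cv^{1-N}$, and so $g'B^+\subset gB(0,v^N)$. By \eqref{eq:growth}, the elements near $g$ have Haar measure at most $v^C$. Let $W_g$ be the integral of $S_{g'}(\phi)$ over all $g'$ not near $g$. Then $\E|W-W_g|\le Cv^Cp$.

If $S_g(\phi)>0$ and $g$ is not bad, there is exactly one clump in $gB(0,v^N)$, and $W=\phi(U,X)+W_g$. Thus
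\[
\E\bigl[S_g(\phi)\e^{-sW}\bigr]=\E\bigl[S_g(\phi\e^{-s\phi})\e^{-sW_g}\bigr]+\Oh(\e^{-v-v\delta}).
\]
Resample $(\eta,\eta')$ independently inside $gB^+$, and mark the resulting variables with a tilde. Then $\tilde W_g$ is independent of $S_g$ and distributed as $W_g$. Suppose that $g'$ is not near $g$, that $S_g(\phi)>0$ and that $S_{g'}(\phi)\ne\tilde S_{g'}(\phi)$. Then two independent events occur:
\begin{itemize}
\item $g'B$ contains a hole of $\eta\setminus gB^+$. This has probability at most $\e^{v|O|}p\le2p$.
\item $gB$ contains a hole of $\eta$, and $O$ contains an original or a resampled point. The first condition is decreasing and the second increasing, so by Harris' inequality the probability is at most $Cpv|O|$.
\end{itemize}
By \eqref{eq:negl}, it follows that
\[
\int\E\bigl[S_g(\phi)\,|W_g-\tilde W_g|\bigr]\,\D g\le C(|\Gamma_\ep|p)^2v^{2-N}\le C/v.
\]
We may therefore replace $W_g$ by $\tilde W_g$, factor the expectation, and replace $\E\e^{-sW_g}$ by $L(s)$. The result is
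\[
-L'(s)=a(s)L(s)+\oh(1),\qquad a(s)=\E\sum w(U)\,\phi\,\e^{-s\phi}\ge0.
\]
Since $L(0)=1$, this gives $L(1)=\exp(-\int_0^1a(s)\,\D s)+\oh(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Fix $x_0\in\R$ and put $y=\log\mu+x_0$, which lies in $[0,\log^2v]$ for large $t$. If a hole in $K_\ep$ belongs to no clump, then all windows containing it are bad. By \eqref{eq:negl} and Markov's inequality, with probability tending to one there is no such hole. In that case no member of $\cC$ in $K_\ep$ of volume above $2$ misses $\eta$, since it would contain a hole of volume $2$.

Call a clump \emph{doubtful} if it is not retained, but $U^{1-\theta}$ lies in $K_\ep$ and misses $\eta'$. By \eqref{eq:mean} and Lemmas~\ref{lem:integral}(b) and~\ref{lem:exp}, the mean number of doubtful clumps with $X>y$ is
\[
\E\sum_{X>y}\bigl(w(U^{1-\theta})-w(U)\bigr)=\oh(\e^{-y}\mu)=\oh(1).
\]
By \eqref{eq:core}, a clump with a member that lies in $K_\ep$ and misses $\eta'$ is retained or doubtful. All members of a retained clump are gaps of the magnified process $\mathcal N_t$. Hence, with probability tending to one,
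\[
\max(tV_t-v,\,y)=\max\Bigl(\max_{\rm retained}X,\,y\Bigr),
\]
and if this exceeds $y$, the magnified $D_t$ belongs to a retained clump of maximal excess.

By Lemma~\ref{lem:exp} and Proposition~\ref{prop:poisson}, the points $X-\log\mu$ of the retained clumps converge on $(-\infty,\infty]$ to a Poisson process with intensity $\e^{-x}\D x$. Letting $x_0\to-\infty$ gives $tV_t-b_t\convdistr G$.

For types I and II, let $z_t$ be the centroid, in the original scale, of the hull of the clump containing $D_t$. It lies in $D_t$ by \eqref{eq:core}. If there is no such clump, take the centroid of $D_t$. Let $S_t$ be any Borel sets, and pass to a subsequence along which $\pi_t(S_t)\to q$. Mark each retained clump by the indicator that its centroid, in the original scale, is in $S_t$. By \eqref{eq:mean} and Lemma~\ref{lem:integral}(c), the marked intensity converges to $\e^{-x}\D x\times\mathrm{Bernoulli}(q)$. By Proposition~\ref{prop:poisson} the marked process has the corresponding Poisson limit. Its top point is unique and independent of its mark, which proves the joint statement. The diameter bound also follows from Lemma~\ref{lem:integral}(c).
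\end{proof}

\section{The shape of a large convex gap}\label{sec:shape}

From now on $\cC$ consists of all bodies, $k=d-1\ge1$ and $\sigma=k/(k+2)$. By Alexandrov's theorem, the boundary of a body has a second-order expansion at almost every point. Let $\kappa$ be the resulting Gauss curvature. The affine surface area is $\Omega(D)=\int_{\partial D}\kappa^{1/(d+1)}$. A \emph{cap} is the intersection of a body with a half-space, and $D(s)$ denotes the union of the caps of $\overline D$ of volume at most $s$. We use three known results.
\begin{itemize}
\item[(C1)] Among bodies of volume one, $\Omega$ attains its maximum $\Omega_0$ precisely at the ellipsoids \cite[Sec.\ 10.5]{Sch}.
\item[(C2)] As $s\to0$, $s^{-2/(d+1)}|D(s)|$ converges to $\Omega(D)$ times a constant depending only on $d$ \cite{SW}.
\item[(C3)] For small $s$, the set $D(s)$ is covered by at most $C|D(s)|/s$ caps of volume at most $Cs$, where $C$ depends only on $d$ \cite{BL}.
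\end{itemize}

\begin{proposition}\label{prop:shape}
There is $c_*\in(0,\infty)$, depending only on $d$, such that
\[
\log p(v)=-v+(c_*\Omega_0+\oh(1))v^\sigma.
\]
For every $\beta>0$ there is $c_\beta>0$ such that, for large $v$, the probability that $B$ contains a hole with $e(D)\ge1+\beta$ is at most $p(v)\exp(-c_\beta v^\sigma)$.
\end{proposition}

\subsection{A partition function}

For a family $\cA$ of sets put
\[
Z_v(\cA)=\E\sup_{A\in\cA}L_A,\qquad L_A=\e^{v|A|}\ind\{A\cap\eta=\varnothing\}.
\]
Each $L_A$ is a likelihood ratio, so this is a Shtarkov integral \cite{Sht}. Write $\cA|S=\{A\cap S:A\in\cA\}$. We disregard fixed hyperplanes, which almost surely contain no points. The following properties will be used.
\begin{itemize}
\item[(Z1)] $Z_v(\cA|S)\le Z_v(\cA)$, because $\E[L_A\mid\eta\cap S]=L_{A\cap S}$.
\item[(Z2)] If $S_1,\dots,S_n$ cover $\R^d$, then $Z_v(\cA)\le\prod_iZ_v(\cA|S_i)$. For a partition this follows from independence, and (Z1) gives the general case.
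\item[(Z3)] Applying an affine map of determinant $\Delta>0$ to $\cA$ turns $Z_v$ into $Z_{v\Delta}$.
\item[(Z4)] The probability that some $A\in\cA$ with $|A|>1$ misses $\eta$ is at most $\e^{-v}Z_v(\cA)$.
\item[(Z5)] If $\cA$ consists of convex subsets of a body of volume $s$, then $\log Z_v(\cA)\le C(1+vs)^\sigma$. Indeed, $L_A\le\e^{v|A\setminus P|}L_P$ for $P\subset A$. Hence (B) gives the bound $C\rho^{-k/2}+vs\rho$, and we take $\rho=(1+vs)^{-2/(k+2)}$.
\end{itemize}

For a cap $\Pi'$ of a body, let $\cW(\Pi')$ be the family of bodies in $\Pi'$ whose closure contains the flat base of $\Pi'$. Replacing the cap by a member of $\cW(\Pi')$ preserves convexity, because a segment from the rest of the body to the new part crosses the base. If we do this in disjoint caps $\Pi_j$ in all possible ways, independence shows that the resulting family $\cA$ satisfies
\begin{equation}\label{eq:glue}
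Z_v(\cA)=\prod_jZ_v(\cW(\Pi_j)).
\end{equation}
Our model cap is $\Pi=\{(x,y)\in\R^k\times\R:0<y<1-|x|^2\}$. Put $F(v)=\log Z_v(\cW(\Pi))$. We have $F(v)>0$, since almost surely some member of $\cW(\Pi)$ misses $\eta$.

\begin{lemma}\label{lem:limit}
The limit $c_\Pi=\lim_{v\to\infty}F(v)/v^\sigma$ exists and lies in $(0,\infty)$.
\end{lemma}

\begin{proof}
We use a packing argument in the spirit of \cite{LL}. Above a ball of radius $r$ in the base of $\Pi$ lies a cap which is an affine image of $\Pi$ with determinant $r^{k+2}$. For disjoint balls, \eqref{eq:glue} gives $F(v)\ge\sum_jF(vr_j^{k+2})$.

Let $c_-$ and $c_+$ be the lower and upper limits of $F(v)/v^\sigma$; they are finite by (Z5). Given $\beta>0$, choose disjoint balls in $(-1,1)^k$ with radii $\rho_0=1,\rho_1,\dots,\rho_n$, whose volume fractions $q_i$ add up to at least $1-\beta$. Fix $u>0$. Repeat this pattern periodically, scale it by $(u/v)^{1/(k+2)}$, and keep the cubes inside the base. Letting $v\to\infty$ gives
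\[
c_-\ge\sum_{i=0}^nq_i\,\frac{F(u\rho_i^{k+2})}{(u\rho_i^{k+2})^\sigma}>0.
\]
Let $u\to\infty$ along a sequence realizing $c_+$. Then $c_-\ge q_0c_++(1-\beta-q_0)c_-$. Since $q_0$ does not depend on $\beta$, we conclude that $c_-=c_+$.
\end{proof}

Consider a boundary point of a body $D$ with a second-order expansion and $\kappa>0$. The cap of height $\ell$ of the osculating paraboloid is an affine image of $\Pi$ with determinant $\Delta=\ell(2\ell)^{k/2}\kappa^{-1/2}$. In the coordinates $(x,y)$ given by this affine map, $D\cap\{y>-1\}$ converges to $\{-1<y<1-|x|^2\}$ as $\ell\to0$. The boundary piece $\Sigma=\partial D\cap\{y\ge0\}$ has area asymptotic to $\omega_k(2\ell)^{k/2}\kappa^{-1/2}$, where $\omega_k=|\mathbb B|$. At a Lebesgue point of $\kappa^{1/(d+1)}$ we therefore have
\begin{equation}\label{eq:capvol}
\Delta^\sigma=(1+\oh(1))\frac{2^{-\sigma}}{\omega_k}\int_\Sigma\kappa^{1/(d+1)}\qquad\text{as }\ell\to0.
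\end{equation}
Accordingly, we define $c_*=2^{-\sigma}c_\Pi/\omega_k$.

\subsection{Affine surface area as an upper bound}

\begin{lemma}\label{lem:upper}
For every body $D$ and every $\beta>0$ there is a Hausdorff neighbourhood $\cA$ of $D$ among bodies such that
\[
\limsup_{v\to\infty}v^{-\sigma}\log Z_v(\cA)\le c_*\Omega(D)+\beta.
\]
\end{lemma}

\begin{proof}
We may take $\beta$ small, and it suffices to obtain an error which tends to zero with $\beta$.

\emph{Step 1: the weaker bound $C(\Omega(D)+\beta)$.} Fix a small $s$. By (C2) and (C3), $D(s)$ is covered by $n\le C(\Omega(D)+\beta)s^{-\sigma}$ closed half-spaces $S_i$, each cutting off volume at most $Cs$. The complement $S_0$ of their union is convex. It meets $D$, since $ns\to0$ as $s\to0$. It avoids $D(s)$, which contains a neighbourhood of $\partial D$ in $\overline D$. Thus $S_0$ lies in a compact subset of $D$.

For a small neighbourhood $\cA$, the family $\cA|S_0$ consists of the single set $S_0$, so $Z_v(\cA|S_0)=1$. Each other $\cA|S_i$ consists of convex subsets of one body of volume at most $Cs$. By (Z2) and (Z5), $\log Z_v(\cA)\le Cn(1+vs)^\sigma$, which gives the weaker bound.

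\emph{Step 2: comparison with the model cap.} Put $\psi(x,y)=y+|x|^2$. There is $\tau\in(0,\beta)$ with the following property. If two points of $\{\psi\le1+\tau\}$ have heights $y=-\beta$ and $y\ge0$, then the segment between them meets $\{y=-\beta/2\}$ at a point where $\psi\le1-\tau$. Indeed, for $\tau=0$ we have $\psi<1$ at this point, by strict convexity of $\{\psi\le1\}$, and the claim follows by compactness.

Let $\Pi'=\{y>-\beta,\ \psi<1+\tau\}$, and suppose that a body $A$ satisfies
\begin{equation}\label{eq:sandwich}
\{y=-\beta/2,\ \psi\le1-\tau\}\subset A\cap\{y>-\beta\}\subset\Pi'.
\end{equation}
Let $A'\in\cW(\Pi')$ be the interior of the convex hull of $A\cap\{y>-\beta\}$ and the base of $\Pi'$. A segment from the base to a point of $A$ of positive height is already in $A$ at height $-\beta/2$. Hence $A'$ and $A$ coincide in $\{y>0\}$. By (Z1), any family $\cA$ whose members satisfy \eqref{eq:sandwich} has
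\begin{equation}\label{eq:wired}
Z_v(\cA|\{y\ge0\})\le Z_v(\cW(\Pi')).
\end{equation}
The cap $\Pi'$ is an affine image of $\Pi$ with determinant at most $(1+2\beta)^{(k+2)/2}$.

\emph{Step 3: the sharp constant.} At almost every boundary point of $D$ with $\kappa>0$, all sufficiently small heights $\ell$ have three properties. The relative error in \eqref{eq:capvol} is at most $\beta$. The cap avoids a fixed interior point of $D$. And \eqref{eq:sandwich} holds, in the associated coordinates, for all $A$ close enough to $D$.

At each such point the pieces $\Sigma$ have area comparable to $(\operatorname{diam}\Sigma)^k$. Vitali's covering theorem thus provides finitely many disjoint pieces $\Sigma_j$ that carry all but $\beta$ of the integral $\Omega(D)$. Let $S_j$ be the corresponding half-spaces $\{y\ge0\}$, let $\Delta_j$ be the determinants, and let $S_0$ be the complement of $\bigcup_jS_j$. The body $D\cap S_0$ has affine surface area at most $\beta$, because its new faces are flat.

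For a small neighbourhood $\cA$ of $D$, apply (Z2). Use \eqref{eq:wired} and (Z3) for each $\cA|S_j$, and use Step 1 with the body $D\cap S_0$ for $\cA|S_0$. This gives
\begin{align*}
\limsup_{v\to\infty}v^{-\sigma}\log Z_v(\cA)
&\le(1+2\beta)^{k/2}c_\Pi\sum_j\Delta_j^\sigma+C\beta\\
&\le(1+2\beta)^{k/2}(1+\beta)\,c_*\Omega(D)+C\beta.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:shape}]
By Lemma~\ref{lem:bad}, outside an event of probability $\e^{-v-v\delta}$ all holes in $B$ have volume at most $1+4\delta$. They are then within $\oh(1)$ of the compact set of bodies of volume one in $B$. Cover this set by finitely many neighbourhoods from Lemma~\ref{lem:upper}. By (Z4) and (C1),
\[
\log p(v)\le-v+(c_*\Omega_0+\oh(1))v^\sigma.
\]
Apply the same argument to the compact subset where $e\ge1+\beta$. Each of its elements has $\Omega<\Omega_0$, so we obtain a constant strictly smaller than $c_*\Omega_0$. Both assertions will now follow from a matching lower bound for $p(v)$.

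In the centred ball of volume one, take finitely many disjoint caps of small height covering almost all of the surface. Each contains the paraboloid cap with the same base and apex, whose determinant satisfies \eqref{eq:capvol}. Given $\beta>0$, \eqref{eq:glue} and Lemma~\ref{lem:limit} thus provide a family $\cA$ of bodies in this ball, with volumes in $(1/2,1]$, such that
\[
\log Z_v(\cA)\ge(c_*\Omega_0-\beta)v^\sigma\qquad\text{for large }v.
\]
For an integer $j\in[v/2-1,v]$, scaling shows that some $A\in\cA$ with $v|A|>j$ misses $\eta$ with probability at most $p(j)$. Moreover, $u\mapsto\e^up(u)$ is nondecreasing. Indeed, a hole contains holes of volume arbitrarily close to one, so with probability at least $\e^{-x}$ some hole remains when the rate is raised by $x$. Hence
\[
Z_v(\cA)\le\sum_{v/2-1\le j\le v}\e^{j+1}p(j)\le v\,\e^{v+1}p(v),
\]
which is the required bound.
\end{proof}

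\begin{proof}[Proof of Theorem~\ref{thm:convex}]
The Gumbel limit is part of Theorem~\ref{thm:general}. Inserting Proposition~\ref{prop:shape} into \eqref{eq:b} gives the expansion of $b_t$, with $\gamma_d=d^\sigma c_*\Omega_0$.

The windows containing a given hole have Haar measure at least $c$. By Markov's inequality, $K_\ep$ contains a hole with $e(D)\ge1+\beta$ with probability at most
\[
C|\Gamma_\ep|\,p(v)\exp(-c_\beta v^\sigma).
\]
This tends to zero by \eqref{eq:negl}, and so $e(D_t)\to1$ in probability.

Now let $f\equiv1$, and mark each retained clump by the closure of $\ep^{1/d}U$. By the same estimate and \eqref{eq:core}, hulls with $e(U)\ge1+2\beta$ contribute $\oh(1)$ to the marked intensity. By \eqref{eq:mean} and Lemmas~\ref{lem:integral}(d) and~\ref{lem:exp}, this intensity converges to the product of $\e^{-x}\D x$ and the law of $z+T\mathbb B$. Proposition~\ref{prop:poisson} gives the corresponding Poisson limit. By \eqref{eq:core}, $D_t$ is within Hausdorff distance $\Oh(\theta)$ of the mark of the top point with probability tending to one. This proves the joint convergence.
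\end{proof}

\appendix
\section{}

We first describe Haar measure on $\Gamma$. For type I it is $\D z$. For type II it is $\D z\prod_{i<d}\D\log a_i$, where $M=\operatorname{diag}(a_1,\dots,a_d)$. For type III, write
\[
M=(T,\ T\xi+\mathbf n/J),\qquad T\in\R^{d\times(d-1)},\quad\xi\in\R^{d-1}.
\]
Here $J=J(T)$ is the $(d-1)$-volume spanned by the columns of $T$, and $\mathbf n$ is their positively oriented unit normal. Disintegrating Lebesgue measure on matrices with respect to the determinant gives $\D g=\D z\,\D T\,\D\xi$.

The set $\{\xi:|T\xi|\le r\}$ has volume $Cr^{d-1}/J$. Also, $J$ is the product of the distances from each column of $T$ to the span of the preceding ones. These spans have codimension at least two, so $J^{-3/2}$ is locally integrable. The bound \eqref{eq:growth} now follows by scaling for type III, and it is immediate for the other two types.

\begin{proof}[Proof of Lemma~\ref{lem:integral}]
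We may assume that $U$ has centroid $0$, so that $B(0,c)\subset U\subset B(0,C)$. Return to the original scale by multiplying $M$ and $z$ by $\ep^{1/d}$. The integrand of $I(U)$ becomes
\[
\ind\{z+MU\subset K\}\,\e^{-v|U|\bar h(M,z)},\qquad\bar h(M,z)=\frac1{|U|}\int_Uh(z+Mx)\,\D x.
\]

We need a stability property. Let $\nu$ be a measure of mass at most $C$, and let $a\ge0$ be a function with $\int\e^{-va}\D\nu\ge v^{-C}$. Then
\begin{equation}\label{eq:stable}
\int|\e^{-ua}-\e^{-va}|\,\D\nu=\oh\Bigl(\int\e^{-va}\D\nu\Bigr)\qquad\text{for }u=(1+\Oh(\theta))v.
\end{equation}
Indeed, the two exponentials have ratio $1+\oh(1)$ on $\{va\le\log^2v\}$, and the complement contributes less than any power of $v$. Also, since $h$ is H\"older and vanishes somewhere in $\overline K$, the convex set $K$ contains a ball of radius $v^{-C}$ on which $h\le1/v$.

\emph{Types I and II.} If $\|M\|\le\e^{-\sqrt{\log t}}$, then $v|\bar h(M,z)-h(z)|=\oh(1)$. The constraint $z+MU\subset K$ then removes from $K$ only a set of volume $\Oh(\e^{-\sqrt{\log t}})$. By \eqref{eq:stable}, the integrand, as a function of $z$, is within relative $L^1$-distance $\oh(1)$ of $\ind_K\e^{-vh}$. The integral of the latter lies in $[v^{-C},C]$.

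For type II, the other matrices with $\|M\|\le C$ form a fraction $\oh(1)$ of a simplex of volume of order $\log^{d-1}(1/\ep)$. By Jensen's inequality, each of them has $z$-integral at most $\int_K\e^{-v|U|h}$. For both types we thus get
\[
I(U)=(c+\oh(1))H(\ep)\int_K\e^{-vh},
\]
with $c$ independent of $U$. This proves (a) and (b), and (c) follows from \eqref{eq:stable} with $u=\log t$.

\emph{Type III.} Now $M=(T,T\xi+\ep\mathbf n/J)$, and the measure is $\ep^{-d}\D z\,\D T\,\D\xi$. Put $M_0=(T,T\xi)$ and
\[
\D\nu_U=\ind\{z+M_0U\subset K\}\,\D z\,\D T\,\D\xi.
\]
Either constraint forces $z$, $T$ and $T\xi$ to be bounded. So $\nu_U$ has mass at most $C$, and the region $J<\sqrt\ep$ has measure $\Oh(\ep^{1/4})$. Elsewhere $\|M-M_0\|\le\sqrt\ep$.

If two sets containing the origin are at Hausdorff distance at most $\rho$, the sets of translations taking them into $K$ differ in volume by $\Oh(\rho)$. This holds because each is a convex subset of $K$ which contains the inner parallel set of the other at distance $2\rho$. Together with the H\"older continuity of $h$, this gives
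\[
\ep^dI(U)=\int\e^{-v|U|\bar h(M_0,z)}\,\D\nu_U+\Oh(\ep^c).
\]
The integral is at least $v^{-C}$: take $|\xi|\le1$ and place $z+M_0U$ in the ball on which $h\le1/v$. This proves (a). If $U$ is replaced by $rU$, the substitution $T\mapsto T/r$ multiplies the measure by $r^{-d(d-1)}$ and the exponent by $r^d$. So (b) follows from \eqref{eq:stable}.

For (d), compactness and right invariance let us assume that $U$ converges to a centred ball $U_0$, of radius $\rho_0$ say. The preceding estimates show that $Q_U$ converges to the law of $z+M_0\overline{U_0}$ under normalized $\nu_{U_0}$. Now $M_0\overline{U_0}=T'\mathbb B$ with $T'=\rho_0T(\mathrm{Id}+\xi\xi^\top)^{1/2}$, and
\[
\D T=\rho_0^{-d(d-1)}(1+|\xi|^2)^{-d/2}\,\D T'.
\]
The factor is integrable in $\xi\in\R^{d-1}$. Hence $(z,T')$ is uniformly distributed on $\{z+T'\mathbb B\subset K\}$.
\end{proof}

\end{document}
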